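\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{The density of super-minimally and uniformly $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-connected graph is super-minimally $k$-connected if none of its proper subgraphs is $k$-connected. Ge found the maximum number of edges in such a graph when $k=3$. We solve this problem for every $k\geq 3$ and every order $n$. For $n\geq 3k-4$, the maximum is $(k-1)(n-k+2)$, and the only extremal graph is the join of a cycle with $k-2$ isolated vertices. We also prove that a $k$-connected graph with more than $(k+1)(n-1)/2$ edges has two vertices joined by $k+1$ internally disjoint paths. This gives the exact density of uniformly $k$-connected graphs. It also shows that a conjecture of Bollob\'as and Erd\H{o}s, which is false in general, holds for $k$-connected graphs. For $k\geq 7$, the conjecture already fails for $(k-1)$-connected graphs. Finally, we determine the maximum number of edges in a large graph that is both minimally and critically $k$-connected.
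\end{abstract}

\section{Introduction}

Graphs in this paper are finite and, apart from one auxiliary multigraph in Section~\ref{sec:critical}, simple. For distinct vertices $u$ and $v$, we write $\kappa(u,v)$ for the maximum number of internally disjoint $uv$-paths. A $k$-connected graph $G$ is {\it minimally $k$-connected} if deleting any one edge destroys $k$-connectivity, and is {\it critically $k$-connected} if deleting any one vertex does so. Following Ge~\cite{Ge}, we call $G$ {\it super-minimally $k$-connected} if it is its own only $k$-connected subgraph. Following Beineke, Oellermann, and Pippert~\cite{BOP}, we call $G$ {\it uniformly $k$-connected} if $\kappa(u,v)=k$ for all distinct $u$ and $v$.

For $k\geq 2$, these classes are nested. Uniformly $k$-connected graphs are super-minimally $k$-connected~\cite[Lemma~1.1]{Ge}, and super-minimally $k$-connected graphs are both minimally and critically $k$-connected. The maximum number of edges in the largest class was found by Mader~\cite{Mader71} and, for small orders, by Cai~\cite{Cai}.

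\begin{theorem}\label{thm:MaderCai}
Let $G$ be a minimally $k$-connected graph on $n$ vertices. If $n\geq 3k-2$, then $|E(G)|\leq k(n-k)$. If $n\leq 3k-2$, then $|E(G)|\leq\lfloor (n+k)^2/8\rfloor$.
\end{theorem}

We determine the corresponding maxima for the three smaller classes.

\subsection{Super-minimally $k$-connected graphs}

Every $k$-connected graph contains a super-minimally $k$-connected subgraph. The density problem for this class therefore asks how sparse a $k$-connected subgraph one can always find. For $k=2$, the class consists of the cycles. Ge~\cite[Theorem~1.10]{Ge} settled the case $k=3$, and Ge and Oxley~\cite{GO} extended his result to $3$-connected matroids.

\begin{theorem}\label{thm:Ge}
A super-minimally $3$-connected graph on $n$ vertices has at most $2n-2$ edges, and the extremal graphs are the wheels.
\end{theorem}

Let $W_{k,n}$ be obtained from a cycle of length $n-k+2$ by adding $k-2$ pairwise nonadjacent vertices, each joined to the whole cycle. Our first main result solves the problem for all $k$ and $n$.

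\begin{theorem}\label{thm:main}
Let $n>k\geq 3$. The maximum number of edges in a super-minimally $k$-connected graph on $n$ vertices is
\[
\begin{cases}
\lfloor (n+k)^2/8\rfloor & \text{if } n\leq 3k-5,\\[2pt]
(k-1)(n-k+2) & \text{if } n\geq 3k-4.
\end{cases}
\]
Moreover, if $n\geq 3k-4$, then $W_{k,n}$ is the only extremal graph.
\end{theorem}

Both expressions are less than $(k-1)n$ in their ranges, so we have the following consequence.

\begin{corollary}
For $k\geq 3$, every $k$-connected graph has a $k$-connected subgraph of average degree less than $2k-2$. No smaller constant has this property.
\end{corollary}

The proof of Theorem~\ref{thm:Ge} in~\cite{Ge} reduces a graph to smaller super-minimally $3$-connected graphs, using operations specific to $3$-connectivity. Our proof leaves the graph unchanged. It shrinks a set of vertices while keeping every component of the complement sparse.

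\subsection{Uniformly $k$-connected graphs}

The density problem for uniformly $k$-connected graphs is a case of an older problem. Bollob\'as and Erd\H{o}s~\cite{BE} proposed the following, for $n\equiv 1\pmod k$.

\begin{conjecture}\label{conj:BE}
A graph with $n$ vertices and more than $(k+1)(n-1)/2$ edges has two vertices joined by $k+1$ internally disjoint paths.
\end{conjecture}

This holds for $k\leq 3$ (see Bollob\'as~\cite{Bollobas66}). Leonard~\cite{Leonard} disproved it for $k=4$. Mader~\cite{Mader73} disproved it for all larger $k$, and proved its analogue for edge-disjoint paths. S{\o}rensen and Thomassen~\cite{ST} showed that the case $k=4$ is true for $3$-connected graphs. More recently, Xu~\cite{Xu} proved that the wheels are the densest uniformly $3$-connected graphs. Our second main result shows that, for every $k$, the conjecture is true for $k$-connected graphs.

\begin{theorem}\label{thm:uniform}
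Let $n>k\geq 3$. Every $k$-connected graph with $n$ vertices and more than $(k+1)(n-1)/2$ edges has two vertices joined by $k+1$ internally disjoint paths. Moreover, the maximum number of edges in a uniformly $k$-connected graph on $n$ vertices is exactly $\lfloor (k+1)(n-1)/2\rfloor$.
\end{theorem}

For $k\geq 7$, the connectivity hypothesis cannot be lowered even by one.

\begin{proposition}\label{prop:sharp}
For every $k\geq 7$, there are arbitrarily large $(k-1)$-connected graphs $G$ such that $\kappa(u,v)\leq k$ for all distinct $u$ and $v$, and
\[
|E(G)|=\left(k+1+\frac{1}{k^2-5k+11}\right)\frac{|V(G)|-1}{2}.
\]
\end{proposition}

\subsection{Minimally and critically $k$-connected graphs}

Ge's lower bound on the number of degree-$3$ vertices holds for all graphs that are both minimally and critically $3$-connected~\cite[Theorem~4.2]{Ge}. For edges, this larger class behaves differently.

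\begin{theorem}\label{thm:critical}
Let $k\geq 3$ and let $n$ be sufficiently large in terms of $k$. The maximum number of edges in an $n$-vertex graph that is both minimally and critically $k$-connected is $\lfloor (k-\frac12)(n-k)\rfloor$.
\end{theorem}

Thus, from the largest class to the smallest, the limiting numbers of edges per vertex are $k$, $k-\frac12$, $k-1$, and $\frac{k+1}{2}$.

\section{Preliminaries}

Let $G$ be a graph with vertex set $V$. For $T\subseteq V$, let $N(T)$ be the set of vertices outside $T$ that have a neighbor in $T$, and let $N[T]=T\cup N(T)$. Let $i(T)$ be the number of edges with at least one end in $T$. We identify a component of a graph with its vertex set. When $k$ is fixed, $V_+(G)$ denotes the set of vertices of degree greater than $k$.

\subsection{Splits}

For disjoint subsets $A$ and $B$ of $V$, let $e(A,B)$ be the number of edges between them, and define
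\[
\psi(A,B)=|V|-|A|-|B|+e(A,B).
\]
If both sets are nonempty, then $(A,B)$ is a {\it split} of {\it order} $\psi(A,B)$. Its {\it boundary} consists of the vertices outside $A\cup B$ and the edges between $A$ and $B$, so the order is the size of the boundary. The split {\it separates} two vertices if one is in $A$ and the other is in $B$. Every path from $A$ to $B$ has an edge or an internal vertex in the boundary. Applying Menger's Theorem after deleting the edge $uv$, if there is one, gives the following.

\begin{lemma}\label{lem:menger}
The minimum order of a split $(A,B)$ with $u\in A$ and $v\in B$ is $\kappa(u,v)$. The minimum is attained by a split in which no edge other than $uv$ joins $A$ to $B$.
\end{lemma}

In a $k$-connected graph, every split therefore has order at least $k$. We call a split {\it tight} if its order is $k$. The next lemma is a standard inequality for pairs of sets (compare Frank and Jord\'an~\cite{FJ}).

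\begin{lemma}\label{lem:submodular}
If $(A,B)$ and $(C,D)$ are splits, then
\[
\psi(A\cap C,B\cup D)+\psi(A\cup C,B\cap D)\leq\psi(A,B)+\psi(C,D).
\]
\end{lemma}

\begin{proof}
The vertex terms on the two sides are equal. View each edge term as counting ordered pairs $(p,q)$ of adjacent vertices, with $p$ in the first set and $q$ in the second. A pair counted on the left is counted on the right. A pair counted twice on the left has $p\in A\cap C$ and $q\in B\cap D$, so it is counted twice on the right.
\end{proof}

\subsection{Minimally $k$-connected graphs}

We use three classical results.

\begin{lemma}[{\cite[Chapter~1, Lemma~4.2]{Bollobas}}]\label{lem:adjacent}
If $uv$ is an edge of a minimally $k$-connected graph, then $\kappa(u,v)=k$.
\end{lemma}

\begin{lemma}[Mader~\cite{Mader72}]\label{lem:forest}
If $G$ is minimally $k$-connected, then $V_+(G)$ induces a forest.
\end{lemma}

\begin{lemma}[Harary~\cite{Harary}]\label{lem:harary}
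For $m>d\geq 2$, there is a $d$-connected graph on $m$ vertices in which every vertex has degree $d$, except that one vertex has degree $d+1$ when $dm$ is odd.
\end{lemma}

We also record that, if $G[T]$ is connected and every vertex of $T$ has degree $k$ in $G$, then
\begin{equation}\label{eq:tree}
i(T)=k|T|-|E(G[T])|\leq (k-1)|T|+1.
\end{equation}

\section{A lemma for tight splits}

All three main theorems rest on the next lemma. Its proof adapts Mader's method of atoms~\cite{Mader88} to cuts that contain both vertices and edges.

\begin{lemma}\label{lem:atom}
Let $G$ be $k$-connected, and let $\cP$ be a nonempty set of pairs of vertices such that $\kappa(u,v)=k$ for all $\{u,v\}\in\cP$. Then $G$ has a tight split $(A,B)$ with $|A|\leq|B|$ such that
\begin{enumerate}
\item[(i)] some pair in $\cP$ meets $A$, and
\item[(ii)] every pair in $\cP$ that meets $A$ also meets $B$.
\end{enumerate}
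\end{lemma}

\begin{proof}
Among the tight splits that separate at least one pair in $\cP$, choose $(A,B)$ with $|A|$ minimum and, subject to this, with $|B|$ maximum. Then $|A|\leq|B|$ and (i) holds. Suppose that $\{u,v\}\in\cP$ with $u\in A$ and $v\notin B$. By Lemma~\ref{lem:menger}, there is a tight split $(C,D)$ with $u\in C$, $v\in D$, and $e(C,D)\leq 1$.

The split $(A\cap C,B\cup D)$ separates $u$ and $v$. Since $|A\cap C|\leq|A|$ and $|B\cup D|>|B|$, it is not tight, so its order is at least $k+1$. By Lemma~\ref{lem:submodular}, $\psi(A\cup C,B\cap D)\leq k-1$. As $G$ is $k$-connected, $B\cap D$ must be empty, and so $|V|-|A\cup C|\leq k-1$. Therefore
\[
|D|=|V|-|C|-k+e(C,D)\leq |A\cup C|-|C|=|A-C|<|A|,
\]
where the last inequality holds because $u\in A\cap C$. The tight split $(D,C)$ now contradicts the choice of $(A,B)$.
\end{proof}

\section{The density of super-minimally $k$-connected graphs}

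In this section, $k\geq 3$. We treat separately the graphs with fewer than $k$ vertices of degree greater than $k$, and those with at least $k$ such vertices.

\subsection{Few vertices of large degree}

For a graph on $n$ vertices, define
\[
g(y)=\frac{(k+y)(n-y)}{2}=\frac{(n+k)^2}{8}-\frac12\left(y-\frac{n-k}{2}\right)^2.
\]
Part (i) of the next lemma is Cai's bound, which the argument reproves along the way.

\begin{lemma}\label{lem:few}
Let $G$ be a minimally $k$-connected graph on $n$ vertices.
\begin{enumerate}
\item[(i)] $|E(G)|\leq (n+k)^2/8$.
\item[(ii)] If $n\geq 3k-4$ and $|V_+(G)|\leq k-1$, then $|E(G)|\leq(k-1)(n-k+2)$, with equality only if $G\cong W_{k,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=V_+(G)$, let $x=|X|$, and let $f=|E(G[X])|$. Let $\mu$ be the number of nonadjacent pairs with one vertex in $X$ and one outside $X$. Summing degrees gives
\begin{equation}\label{eq:degrees}
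2|E(G)|=2g(x)+2f-\mu.
\end{equation}
In particular, if $f=0$, then $|E(G)|\leq g(x)$.

Suppose $f>0$, and let $uv$ be an edge of $G[X]$. By Lemmas~\ref{lem:menger} and~\ref{lem:adjacent}, there is a split $(A,B)$ with $u\in A$ and $v\in B$ whose boundary consists of $uv$ and a set $S$ of $k-1$ vertices. Since $u$ and $v$ have degree greater than $k$, both $A$ and $B$ have at least two vertices. Put
\[
a=|A\cap X|,\quad b=|B\cap X|,\quad a'=|A-X|,\quad b'=|B-X|,
\]
and assume that $a\leq b$. Then $a'+b'=n-k+1-a-b$ and $\mu\geq ab'+ba'$. Also, $f\leq x-1$ by Lemma~\ref{lem:forest}.

\begin{sublemma}\label{sub:cases}
If $a\geq 2$, then $|E(G)|\leq g(x-2)$. If $a=1$, then $|E(G)|\leq g(x-1)$.
\end{sublemma}

If $a\geq 2$, then $\mu\geq 2(a'+b')\geq 2(n-k+1-x)$. If $a=1$, then $a'\geq 1$, so
\begin{equation}\label{eq:mu}
\mu\geq b'+ba'=(n-k-b)+(b-1)a'\geq n-k-1.
\end{equation}
Now~\ref{sub:cases} follows from~\eqref{eq:degrees} and the identities
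\begin{align*}
2g(x-2)&=2g(x)+2(x-1)-2(n-k+1-x),\\
2g(x-1)&=2g(x)+2(x-1)-(n-k-1).
\end{align*}

Since $g(y)\leq(n+k)^2/8$ for all $y$, we have proved (i).

For (ii), note that $g(k-2)=(k-1)(n-k+2)$. As $k-2\leq(n-k)/2$, the function $g$ is strictly increasing for $y\leq k-2$. Moreover, $G-X$ is connected because $x\leq k-1$. Assume that $|E(G)|\geq g(k-2)$. We show that $G\cong W_{k,n}$.

Suppose first that $f=0$. If $x=k-1$, then~\eqref{eq:tree} gives
\[
|E(G)|=i(V-X)\leq(k-1)(n-k+1)+1<g(k-2).
\]
Hence $x\leq k-2$, and~\eqref{eq:degrees} forces $x=k-2$ and $\mu=0$. The connected graph $G-X$ is then $2$-regular, so $G\cong W_{k,n}$.

Now suppose that $f>0$. By~\ref{sub:cases}, we must have $a=1$ and $x=k-1$, and equality holds throughout~\eqref{eq:mu}. As $\mu=b'+ba'$, each vertex of $S-X$ is adjacent to all of $X$, and so has degree one in $G-X$. Deleting these vertices from $G-X$ leaves a connected graph. No edge joins $A-X$ to $B-X$, and $a'\geq 1$, so $b'=0$. Thus $b=|B|\geq 2$, and equality in~\eqref{eq:mu} gives $a'=1$. Since $2\leq b\leq x-1=k-2$, we have $k\geq 4$ and
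\[
n=2+b+(k-1)\leq 2k-1<3k-4,
\]
a contradiction.
\end{proof}

\subsection{Cores}

Let $G$ be super-minimally $k$-connected. A {\it core} of $G$ is a set $X\subseteq V_+(G)$ such that $|X|\geq k$ and
\begin{equation}\label{eq:core}
i(T)\leq(k-1)|T|+1\quad\text{for every component $T$ of $G-X$.}
\end{equation}
The components of $G-X$ are the {\it pieces} of $X$. Every piece $T$ has $|N(T)|\geq k$, since either $N(T)=X$ or $N(T)$ is a vertex cut. For an integer $p$, let
\[
\phi(p)=(k-1)\max\{0,\,p-k+1\}.
\]
The next lemma is a counterpart, for all $k$, of Ge's lemma on bipartite graphs~\cite[Lemma~3.3]{Ge}. As there, the proof is an induction along small cuts.

\begin{lemma}\label{lem:pieces}
Let $X$ be a core, let $U\subseteq X$, and let $\cT$ be a set of pieces such that $N(T)\subseteq U$ for all $T\in\cT$. If $U\cup\bigcup\cT\neq V$, then $|\cT|\leq\phi(|U|)$.
\end{lemma}

\begin{proof}
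We use induction on $|U|$. We may assume that $\cT\neq\emptyset$, so $|U|\geq k$. The graph $H=G[U\cup\bigcup\cT]$ is a proper subgraph of $G$ with more than $k$ vertices. It is not $k$-connected, so $V(H)$ has a partition $(A,S,B)$ with $|S|\leq k-1$ such that $A$ and $B$ are nonempty and no edge joins them.

If $A$ avoids $U$, then all neighbors of $A$ in $G$ lie in $H$, and so $S$ separates $A$ from $B$ in $G$. This is impossible. Hence $A$ meets $U$ and, by symmetry, so does $B$. Let $s=|S\cap U|$, let $p=|U-B|$, and let $q=|U-A|$. Then $p,q<|U|$ and $p+q=|U|+s$.

A member of $\cT$ with neighbors in both $A\cap U$ and $B\cap U$ contains a vertex of $S$, so there are at most $k-1-s$ such members. Every other member has its neighborhood inside $U-B$ or inside $U-A$. By induction,
\[
|\cT|\leq\phi(p)+\phi(q)+k-1-s.
\]
If $p,q\geq k-1$, then the right-hand side equals $\phi(|U|)-(k-2)(k-1-s)$, which is at most $\phi(|U|)$. Otherwise one of $\phi(p)$ and $\phi(q)$ is zero, and the right-hand side is at most $\phi(|U|-1)+k-1=\phi(|U|)$.
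\end{proof}

Lemma~\ref{lem:pieces} does not count the edges inside a core. To control them, we use Lemma~\ref{lem:atom} to move core vertices into the pieces. This step takes the place of the cleaving operation in~\cite{Ge}.

\begin{theorem}\label{thm:many}
Let $G$ be a super-minimally $k$-connected graph on $n$ vertices. If $|V_+(G)|\geq k$, then
\[
|E(G)|\leq(k-1)n-k(k-2).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:tree}, $V_+(G)$ is a core. Choose a core $X$ of minimum size, and let $x=|X|$. A {\it link} is either a piece of $X$ or an edge of $G[X]$. Let $\ell$ be the number of links. By~\eqref{eq:core}, $|E(G)|\leq(k-1)(n-x)+\ell$. Since $\phi(x)+1=(k-1)x-k(k-2)$, it suffices to prove that
\begin{equation}\label{eq:goal}
\ell\leq\phi(x)+1.
\end{equation}
If $G[X]$ has no edges, then~\eqref{eq:goal} follows by applying Lemma~\ref{lem:pieces} to $U=X$ and all but one of the pieces.

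Otherwise, by Lemma~\ref{lem:adjacent}, we can apply Lemma~\ref{lem:atom} with $\cP=E(G[X])$. Let $(A,B)$ be the resulting tight split. Put
\[
X_A=X\cap A,\qquad X_B=X\cap B,\qquad X_S=X-(A\cup B),
\]
and let $a$, $b$, and $s$ be the sizes of these sets. Then $a,b\geq 1$, and every edge of $G[X]$ with an end in $X_A$ has its other end in $X_B$.

A link {\it touches} a set $W\subseteq X$ if it is a piece with a neighbor in $W$ or an edge with an end in $W$. Let $\tau(W)$ be the number of links that touch $W$. A link is {\it crossing} if it touches both $X_A$ and $X_B$. Let $c$ be the number of crossing links, so $c\geq 1$.

The boundary of $(A,B)$ has $k-s$ elements outside $X_S$, and we assign each of them an {\it owner}. A vertex is owned by the piece containing it. An edge of $G[X]$ owns itself, and any other edge is owned by the unique piece that it meets. A crossing link gives a path from $X_A$ to $X_B$, and so it owns at least one boundary element. Hence
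\begin{equation}\label{eq:crossing}
1\leq c\leq k-s.
\end{equation}
Call a nonempty set $W\subseteq X_A$ {\it closed} if no piece touches both $W$ and $X_A-W$.

\begin{sublemma}\label{sub:closed}
If $W$ is closed, then $\tau(W)\leq c+\phi(|W|+s)\leq(k-1)|W|+1$.
\end{sublemma}

A link that touches $W$ and is not crossing is a piece whose neighbors all lie in $W\cup X_S$. As $X_B\neq\emptyset$, Lemma~\ref{lem:pieces} applies to these pieces and gives the first inequality. If $\phi(|W|+s)=0$, then the second holds because $c\leq k$. Otherwise, by~\eqref{eq:crossing},
\begin{align*}
c+\phi(|W|+s)&\leq k-s+(k-1)(|W|+s-k+1)\\
&=(k-1)|W|+1-(k-2)(k-1-s),
\end{align*}
and $s\leq k-1$. Thus~\ref{sub:closed} holds.

\begin{sublemma}\label{sub:small}
$s+b\leq k-1$.
\end{sublemma}

Let $X'=X-X_A$, and let $T'$ be a component of $G-X'$. If $T'$ avoids $X_A$, then it is a piece of $X$. Otherwise $W=T'\cap X_A$ is closed, and $T'$ is the union of $W$ and the pieces that touch $W$. Each edge meeting $T'$ either meets one of these pieces or is a link touching $W$. By~\eqref{eq:core} and~\ref{sub:closed},
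\[
i(T')\leq(k-1)(|T'|-|W|)+\tau(W)\leq(k-1)|T'|+1.
\]
Thus $X'$ satisfies~\eqref{eq:core}. By the choice of $X$, the set $X'$ is not a core, so $|X'|\leq k-1$. This proves~\ref{sub:small}.

\medskip

Every piece has at least $k$ neighbors, so, by~\ref{sub:small}, every piece touches $X_A$. The links that do not touch $X_A$ are therefore the edges of $G[X_S\cup X_B]$, which is a forest by Lemma~\ref{lem:forest}. As $X_A$ is closed,~\ref{sub:closed} gives
\begin{equation}\label{eq:links}
\ell\leq c+\phi(a+s)+s+b-1.
\end{equation}
If $a+s\geq k-1$, then~\eqref{eq:crossing} and~\eqref{eq:links} yield
\[
\ell\leq k+b-1+(k-1)(x-b-k+1)=\phi(x)+1-(k-2)(b-1),
\]
and~\eqref{eq:goal} follows. We may thus assume that $a+s\leq k-2$, so $\phi(a+s)=0$.

\begin{sublemma}\label{sub:fewcrossing}
$c\leq a+1$.
\end{sublemma}

Suppose $A\subseteq X$. Then no edge has both ends in $A$. Each edge at a vertex of $A$ is in the boundary or ends at a boundary vertex, so that vertex has degree at most $k$. This contradicts $X\subseteq V_+(G)$. Hence some piece $T$ meets $A$. Let
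\[
B'=V-\bigl(X_A\cup X_S\cup(T-B)\bigr).
\]
Since $X_B\subseteq B'$, the pair $(T\cap A,B')$ is a split, and so has order at least $k$. A neighbor of $T\cap A$ in $B'$ lies in $(T\cap B)\cup X_B$, which is a subset of $B$. Therefore, apart from the vertices of $X_A\cup X_S$, every element of the boundary of $(T\cap A,B')$ belongs to the boundary of $(A,B)$ and is owned by $T$. So $T$ owns at least $k-a-s$ of the $k-s$ owned elements. At most $a$ other links can be crossing, and~\ref{sub:fewcrossing} holds.

\medskip

By~\eqref{eq:links} and~\ref{sub:fewcrossing}, $\ell\leq a+s+b=x$. Since $\phi(x)+1-x=(k-2)(x-k)\geq 0$, this proves~\eqref{eq:goal}.
\end{proof}

\subsection{Extremal examples}

\begin{lemma}\label{lem:join}
Let $n>k$, let $0\leq y\leq\min\{k-2,n-k\}$, and let $R$ be a $(k-y)$-regular $(k-y)$-connected graph on $n-y$ vertices. Let $G$ be obtained from $R$ by adding a stable set $I$ of $y$ vertices, each adjacent to all of $R$. Then $G$ is super-minimally $k$-connected and has $g(y)$ edges.
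\end{lemma}

\begin{proof}
Delete at most $k-1$ vertices from $G$. Some vertex of $R$ remains, as $n-y\geq k$. If a vertex of $I$ also remains, then the resulting graph is connected. If not, then fewer than $k-y$ vertices of $R$ were deleted, and again it is connected. So $G$ is $k$-connected.

A $k$-connected subgraph $H$ of $G$ contains a vertex of $R$. Every vertex of $R$ has degree $k$ in $G$, so $H$ contains all the edges at each vertex of $R$ that it contains. As $R$ is connected, $H=G$. Finally, $2|E(G)|=k(n-y)+y(n-y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound for $n\leq 3k-5$ is Lemma~\ref{lem:few}(i). For $n\geq 3k-4$, the upper bound and the uniqueness statement follow from Lemma~\ref{lem:few}(ii) and Theorem~\ref{thm:many}, because
\[
(k-1)n-k(k-2)=(k-1)(n-k+2)-(k-2).
\]

When $n\geq 3k-4$, Lemma~\ref{lem:join} with $y=k-2$ shows that $W_{k,n}$ attains the bound. Suppose $n\leq 3k-5$. Choose an integer $y$ with $\frac{n-k}{2}-1\leq y\leq\frac{n-k}{2}$ such that $(k-y)(n-y)$ is even. This is possible: if $n-k$ is odd, then the product is always even, and if $n-k$ is even, then there are two consecutive values to choose from. We have $0\leq y\leq k-2$. Lemmas~\ref{lem:harary} and~\ref{lem:join} give a super-minimally $k$-connected graph with $g(y)$ edges. As $g(y)$ is an integer and $0\leq(n+k)^2/8-g(y)\leq\frac12$, it equals $\lfloor(n+k)^2/8\rfloor$.
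\end{proof}

\section{The density of uniformly $k$-connected graphs}

We deduce Theorem~\ref{thm:uniform} from a local statement that holds in every $k$-connected graph.

\begin{theorem}\label{thm:local}
Let $G$ be $k$-connected, and let $X$ be a nonempty set of vertices such that $\kappa(u,v)=k$ for all distinct $u,v\in X$. Then
\[
|N[X]|\geq k+1+\sum_{v\in X}\bigl(d(v)-k\bigr).
\]
\end{theorem}

\begin{proof}
We use induction on $|X|$. Equality holds when $|X|=1$. For $|X|\geq 2$, apply Lemma~\ref{lem:atom} to the set of all pairs in $X$. We obtain a tight split $(A,B)$ and a vertex $u\in A\cap X$ such that the set $X'=X-\{u\}$ is contained in $B$.

\begin{sublemma}\label{sub:overlap}
$|N[u]\cap N[X']|\leq k+1$.
\end{sublemma}

To each vertex $w\neq u$ in this intersection, we assign a boundary element. If $w\notin A\cup B$, take $w$ itself. If $w\in B$, take the edge $uw$. If $w\in A$, take an edge from $w$ to $X'$. Distinct vertices receive distinct elements, so~\ref{sub:overlap} holds.

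\medskip

Hence $|N[X]|\geq|N[X']|+(d(u)+1)-(k+1)$, and the theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
A $k$-connected graph $G$ in which no two vertices are joined by $k+1$ internally disjoint paths is uniformly $k$-connected. Theorem~\ref{thm:local} with $X=V$ gives $n\geq k+1+2|E(G)|-kn$, that is, $2|E(G)|\leq(k+1)(n-1)$.

To attain the bound, let $R$ be the $(k-1)$-connected graph on $n-1$ vertices given by Lemma~\ref{lem:harary}. Add a vertex $h$ adjacent to every vertex of degree $k-1$ in $R$. The resulting graph $G$ has $\lfloor(k+1)(n-1)/2\rfloor$ edges. Every vertex other than $h$ has degree $k$, so $\kappa(u,v)\leq k$ for all distinct $u$ and $v$.

Let $S$ be a set of at most $k-1$ vertices. If $h\in S$, then $G-S$ is connected because $R$ is $(k-1)$-connected. If $h\notin S$, then at most one vertex of $R-S$ is not adjacent to $h$, and such a vertex has a neighbor in $R-S$. So $G$ is $k$-connected, and hence uniformly $k$-connected.
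\end{proof}

\subsection{Examples of connectivity $k-1$}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $m=k^2-8k+14$, and let $t$ be a positive even integer. As $k\geq 7$, we have $m\geq k$. By Lemma~\ref{lem:harary}, there is a $(k-2)$-regular $(k-2)$-connected graph $R$ on $mt$ vertices. Partition $V(R)$ into $m$-element sets $R_1,\dots,R_t$, and add a vertex $a$ adjacent to all of $R$. For each $j\in\{1,\dots,t\}$, do the following.
\begin{enumerate}
\item[(i)] Add two cliques $P_j$ and $Q_j$ of size $k$ and a stable set $Z_j$ of size $k-3$. Choose distinct $b_j,p_j\in P_j$, distinct $c_j,q_j\in Q_j$, and $r_j\in R_j$.
\item[(ii)] Add the triangle $ab_jc_j$ and the edges $r_jb_j$, $p_jc_j$, and $q_ja$. Join every vertex of $Z_j$ to $a$, $b_j$, and $c_j$.
\item[(iii)] Join each vertex of the three sets $P_j-\{b_j,p_j\}$, $Q_j-\{c_j,q_j\}$, and $R_j-\{r_j\}$ to exactly one vertex of $Z_j$. Do this so that each vertex of $Z_j$ receives $k-3$ of these edges, including at least one from each set.
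\end{enumerate}
Step (iii) is possible because each of the three sets has at least $k-3$ vertices and their total size is $2(k-2)+m-1=(k-3)^2$.

The resulting graph $G$ has $n=1+(m+3k-3)t=1+(k^2-5k+11)t$ vertices. Call $a$ and the vertices $b_j$ and $c_j$ {\it hubs}. We have $d(a)=(m+k)t$ and $d(b_j)=d(c_j)=2k-1$, and all other vertices have degree $k$. Hence
\[
2|E(G)|=kn+(m+k)t-k+2t(k-1)=(k+1)(n-1)+t,
\]
which is the required number of edges.

To show that $\kappa(u,v)\leq k$, we need only consider pairs of hubs. Each row of the following table describes a split $(A,B)$ of order $k$.
\[
\begin{array}{c|c|c}
A & \text{boundary vertices} & \text{boundary edge}\\ \hline
P_j & Z_j\cup\{c_j,r_j\} & b_ja\\
Q_j & Z_j\cup\{a,p_j\} & c_jb_j\\
(P_j-\{b_j\})\cup(Q_j-\{q_j\}) & Z_j\cup\{b_j,q_j\} & c_ja
\end{array}
\]
The first split separates $b_j$ from every other hub except $c_j$. The second separates $c_j$ from every other hub except $a$. The third separates $c_j$ from $a$. This covers all pairs of hubs.

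It remains to check the connectivity. The graph $R^+=G[V(R)\cup\{a\}]$ and the cliques $P_j$ and $Q_j$ are $(k-1)$-connected. Step (iii) provides $k-3$ disjoint paths of length two from $P_j$ to $R^+$ through $Z_j$. Together with $b_jr_j$ and $p_jc_ja$, they form $k-1$ disjoint paths. Likewise, $q_ja$, $c_jb_jr_j$, and $k-3$ paths through $Z_j$ are disjoint paths from $Q_j$ to $R^+$. So, after at most $k-2$ vertices are deleted, the remaining vertices outside $Z_1\cup\dots\cup Z_t$ lie in one component. Each remaining vertex of a set $Z_j$ has a neighbor in that component. Thus $G$ is $(k-1)$-connected.
\end{proof}

\section{The density of minimally and critically $k$-connected graphs}\label{sec:critical}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $G$ be minimally and critically $k$-connected with $n$ vertices, and suppose that $2|E(G)|>(2k-1)(n-k)$. Let $X=V_+(G)$, let $x=|X|$, and let $f=|E(G[X])|$. Let $Y$ be the set of isolated vertices of $G-X$, and let $r$ be the sum of $|T|-2$ over the components $T$ of $G-X$ with $|T|\geq 3$. By~\eqref{eq:tree}, each component $T$ satisfies $2i(T)\leq(2k-1)|T|+2-|T|$. Hence
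\begin{equation}\label{eq:critical}
2|E(G)|\leq(2k-1)(n-x)+|Y|+2f-r.
\end{equation}

Let $y\in Y$. Since $G$ is critically $k$-connected, $y$ belongs to a vertex cut of size $k$. This cut is minimal, so it separates two neighbors $u$ and $v$ of $y$. Then $u,v\in X$ and $\kappa(u,v)=k$. Form a multigraph $\Gamma$ from $G[X]$ by adding, for each $y\in Y$, one such edge $uv$, which represents the path $uyv$. The edges of $G[X]$ represent themselves. By Lemma~\ref{lem:adjacent}, the ends of every edge of $\Gamma$ have $\kappa(u,v)=k$. The represented paths share no edges and no internal vertices, so a tight split separates the ends of at most $k$ edges of $\Gamma$.

By Lemma~\ref{lem:atom}, every subgraph of $\Gamma$ with an edge therefore has a vertex of degree between $1$ and $k$. It follows that $|Y|+f\leq kx$. By Lemma~\ref{lem:forest}, $f\leq x$. Now~\eqref{eq:critical} gives $2|E(G)|\leq(2k-1)n-(k-2)x-r$, and so $x+r<2k^2$.

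At most $(k+1)x+3r$ vertices lie outside the two-vertex components of $G-X$. Since $n$ is large, some $k+1$ of these components have the same neighborhood $K\subseteq X$, and $|K|\geq k$. Any two vertices of $K$ are joined by $k+1$ internally disjoint paths, so no tight split separates them.

Give weight $2$ to the edges of $G[X]$ and weight $1$ to the other edges of $\Gamma$.

\begin{sublemma}\label{sub:peel}
Every subgraph $\Gamma'$ of $\Gamma$ with an edge has a vertex $u\notin K$ whose incident edges in $\Gamma'$ have total weight between $1$ and $2k-1$.
\end{sublemma}

Obtain $G^+$ from $G$ by adding $n+2k$ new vertices, each with neighborhood $K$. Then $G^+$ is $k$-connected. Every tight split of $G$ has a side that avoids $K$, and adding the new vertices to the other side gives a tight split of $G^+$. We can therefore apply Lemma~\ref{lem:atom} in $G^+$ to the pairs that are adjacent in $\Gamma'$. Let $(A,B)$ be the resulting split. If $A$ meets $K$, then it contains all but at most $k$ of the new vertices, and so $|A|>n+k\geq|B|$. As $|A|\leq|B|$, we conclude that $A$ avoids $K$.

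Let $u\in A$ be incident with an edge of $\Gamma'$. All edges of $\Gamma'$ at $u$ end in $B$, so there are at most $k$ of them. If their total weight is $2k$, then the boundary of $(A,B)$ consists of $k$ edges at $u$. Since $G^+-u$ is connected, this forces $A=\{u\}$ and $d_G(u)\leq k$, a contradiction. Thus~\ref{sub:peel} holds.

\medskip

Repeatedly deleting such a vertex from $\Gamma$ shows that its total weight $|Y|+2f$ is at most $(2k-1)(x-k)$. By~\eqref{eq:critical}, $2|E(G)|\leq(2k-1)(n-k)$. This contradiction proves the upper bound.

For the lower bound, let $n\geq 3k$. Take a stable set $K$ of size $k$, and choose distinct $w_1,w_2\in K$. Add $\lfloor(n-k)/2\rfloor$ disjoint paths, each with two vertices, except that one has three vertices if $n-k$ is odd. Join every vertex of each path to $K-\{w_1,w_2\}$. Join one end of each path to $w_1$ and the other end to $w_2$. This graph has $\lfloor(k-\frac12)(n-k)\rfloor$ edges.

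If at most $k-1$ vertices are deleted, then one of the paths is intact, and it connects the remaining vertices of $K$. Each vertex outside $K$ has $k$ paths to $K$ that meet only in that vertex, so it still reaches $K$. Hence the graph is $k$-connected. Every edge has an end of degree $k$, and every vertex has a neighbor of degree $k$. The graph is therefore both minimally and critically $k$-connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOP} L. W. Beineke, O. R. Oellermann, and R. E. Pippert, The average connectivity of a graph, {\it Discrete Math.} {\bf 252} (2002), 31--45.

\bibitem{Bollobas66} B. Bollob\'as, On graphs with at most three independent paths connecting any two vertices, {\it Studia Sci. Math. Hungar.} {\bf 1} (1966), 137--140.

\bibitem{Bollobas} B. Bollob\'as, {\it Extremal Graph Theory}, Academic Press, London, 1978.

\bibitem{BE} B. Bollob\'as and P. Erd\H{o}s, On extremal problems in graph theory (in Hungarian), {\it Mat. Lapok} {\bf 13} (1962), 143--152.

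\bibitem{Cai} M. Cai, Minimally $k$-connected graphs of low order and maximal size, {\it Discrete Math.} {\bf 41} (1982), 229--234.

\bibitem{FJ} A. Frank and T. Jord\'an, Minimal edge-coverings of pairs of sets, {\it J. Combin. Theory Ser. B} {\bf 65} (1995), 73--110.

\bibitem{Ge} W. Ge, Super-minimally $3$-connected graphs, arXiv preprint, 2025.

\bibitem{GO} W. Ge and J. Oxley, Super-minimally $3$-connected matroids, arXiv:2603.11318, 2026.

\bibitem{Harary} F. Harary, The maximum connectivity of a graph, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 48} (1962), 1142--1146.

\bibitem{Leonard} J. L. Leonard, On a conjecture of Bollob\'as and Erd\H{o}s, {\it Period. Math. Hungar.} {\bf 3} (1973), 281--284.

\bibitem{Mader71} W. Mader, Minimale $n$-fach zusammenh\"angende Graphen mit maximaler Kantenzahl, {\it J. Reine Angew. Math.} {\bf 249} (1971), 201--207.

\bibitem{Mader72} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, {\it Arch. Math.} {\bf 23} (1972), 219--224.

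\bibitem{Mader73} W. Mader, Ein Extremalproblem des Zusammenhangs von Graphen, {\it Math. Z.} {\bf 131} (1973), 223--231.

\bibitem{Mader88} W. Mader, Generalizations of critical connectivity of graphs, {\it Discrete Math.} {\bf 72} (1988), 267--283.

\bibitem{ST} B. A. S{\o}rensen and C. Thomassen, On $k$-rails in graphs, {\it J. Combin. Theory Ser. B} {\bf 17} (1974), 143--159.

\bibitem{Xu} L. Xu, Uniformly $3$-connected graphs, {\it J. Graph Theory} {\bf 105} (2024), 403--412.

\end{thebibliography}

\end{document}
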